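# Hysteresis and residual dissipation of a weakly driven attractive Bose polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an attractive impurity pulled by a weak constant force through a one-dimensional Bose gas, in mean-field theory. We find the ground-state energy exactly at every momentum. In the interval of momenta so far regarded as forbidden, the polaron is accompanied by a dark soliton of the same velocity. This pair sets in through a first-order transition. We prove that a weakly driven system follows either branch to the end of its metastable part, so the dissipation does not vanish with the force. Above the critical mass, the drift velocity over the first Bloch period has a positive, force-independent lower bound. Below the critical mass, such a bound holds for the drift acquired on leaving the forbidden interval. If emitted excitations are not reabsorbed, the recently proposed law $V_d\sim F^\alpha$ can only be a crossover to a nonzero plateau.

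## I. Introduction

A slowly driven system usually stays near its ground state, and its energy loss per cycle vanishes with the driving rate. A mobile impurity in a one-dimensional quantum liquid is a clean test of this expectation. Its ground-state energy is periodic in momentum, so a weak force produces Bloch oscillations without a lattice [1,2]. For a light repulsive impurity, the accompanying drift is linear in the force [1,3]. A heavy impurity has metastable branches, which were argued to give a finite drift at small forces [4]. Kinetic theory at weak coupling gives a related picture [5].

Majumdar and Petković recently studied the attractive case [6,7]. Below a critical mass $M_c$, they found an interval of momenta in which the stationary polaron does not exist. Their simulations showed drifted Bloch oscillations with a sub-linear law $V_d\sim F^\alpha$ and a non-universal exponent. The fits contained a small offset, which they expected to vanish as $F\to0$. That limit was out of numerical reach, and the state in the forbidden interval was not determined.

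In this work we treat both questions analytically, for arbitrary mass and attraction. We identify the missing branch of the ground state and show that the metastability of Ref. [4] is present at every mass when the coupling is attractive. We then prove that the weak-force limit is irreversible.

Bounding the energy through the minimal density is a known device for repulsive obstacles of prescribed velocity [8] and for free solitons [9]. We extend it to an attractive, recoiling impurity at fixed total momentum. The dynamical proof combines soliton modulation theory [10] with a regularized corrector, in the spirit of gapless adiabatic theorems [11]. Slow evolution under the Gross–Pitaevskii equation was recently treated in other settings in Ref. [12].

Section II sets up the model, and Sec. III gives the ground state. Section IV treats the driven dynamics and the case $M\le M_c$. Section V treats $M>M_c$. Section VI summarizes what is proved and what remains open.

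## II. Model

We use the equation of motion of Ref. [7]. The bosons have mass $m$, density $n_0$ and coupling $g$. The impurity has mass $M$ and coupling $G<0$, and feels a force $F>0$.

We measure time in units of $\hbar/gn_0$, density in $n_0$, momentum in $\hbar n_0$, and velocity in $v_c=\sqrt{(gn_0/m)(1+m/M)}$. Three parameters remain:
$$\lambda=\frac{|G|}{\hbar v_c},\qquad \mu=\frac{Mv_c}{\hbar n_0},\qquad f=\frac{F}{gn_0^2}.$$
In the frame of the impurity, whose velocity is $V(t)$, the condensate obeys
$$i\partial_t\psi=\left[-\tfrac12\partial_x^2+|\psi|^2-1-\lambda\delta(x)+iV\partial_x\right]\psi .\tag{1}$$

We write $n=|\psi|^2=1+\eta$ and $v=\partial_x\arg\psi$, and work on the infinite line. The total energy and momentum are
$$H=\tfrac{\mu}{2}V^2+E,\qquad E=\tfrac12\int\left(|\psi'|^2+\eta^2\right)dx-\lambda n(0),$$
$$p=\mu V+P\ \ (\mathrm{mod}\ 2\pi),\qquad P=\int\eta v\,dx .\tag{2}$$
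Multiples of $2\pi$ are carried by supercurrents. For fields with zeros, $P$ is defined modulo $2\pi$ by continuity [9].

We consider solutions that are continuous in time in the energy space and obey the balance laws
$$\dot p=f,\qquad \dot H=fV.\tag{3}$$
As in Ref. [7], their existence is taken for granted.

Let $e(p)$ be the infimum of $H$ at momentum $p$. It is even and $2\pi$-periodic. By Eq. (3), the mean velocity over a Bloch period $2\pi/f$ equals the gain in $H$ divided by $2\pi$.

## III. Finite momentum ground state at $F=0$

### A. Two branches

For a velocity $0\le a\le1$, put
$$b=\sqrt{1-a^2},\qquad g_a(n)=\frac{|n-1|\sqrt{n-a^2}}{n}.$$
The polaron [6] and the free dark soliton have the densities
$$\eta_1=\frac{b^2}{\sinh^2(b|x|+x_0)},\qquad \eta_2=-\frac{b^2}{\cosh^2 bx}.$$
Both satisfy $v=a\eta/n$ and $|n'|=2ng_a(n)$. The peak density $\rho$ of the polaron is the unique root $\rho>1$ of $g_a(\rho)=\lambda$. We set $u=\sqrt{\rho-a^2}=\lambda\rho/(\rho-1)$.

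The values of $E-aP$ for the polaron and the free soliton are
$$\Omega(a)=\min_{\rho\ge1}\Big[\int_1^\rho g_a\,dn-\lambda\rho\Big],\qquad \Omega_s(a)=\int_{a^2}^1g_a\,dn .\tag{4}$$
Their momenta are $P_0=-\Omega'$ and $P_s=-\Omega_s'$. The total momenta of a polaron alone, and of a polaron with a distant co-moving soliton, are therefore
$$\Pi_1(a)=\mu a+P_0=\mu a+2a(u-b)-2\arctan\frac ua+2\arccos a,$$
$$\Pi_2(a)=\Pi_1+P_s=\Pi_1(a)+2\arccos a-2ab .\tag{5}$$

Differentiation gives $\Pi_2'=\Pi_1'-4b$ and
$$\Pi_1'=\mu+\int_1^\rho\frac{(n-1)\,dn}{(n-a^2)^{3/2}}+\frac{a\lambda\rho'}{u^2},\qquad \rho'=\frac{2a}{1+2\lambda u/(\rho-1)^2}.$$
As $a$ grows, $\rho$ increases and $u$ decreases. Hence $\Pi_1'$ is positive and increasing, and $\Pi_2$ is strictly convex.

The end points are $\Pi_2(0)=\pi$ and $\Pi_2(1)=\Pi_1(1)\equiv p_c$. Since $b$ vanishes at $a=1$, we have $\Pi_2'(1)>0$. Thus $\Pi_2$ has its minimum $p_m<p_c$ at some $a_m<1$. The critical mass of Refs. [6,7] is defined by $p_c=\pi$, and their forbidden interval is $p_c<p<2\pi-p_c$.

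Let $a_1(p)$ invert $\Pi_1$ for $0\le p\le p_c$. Let $a_2(p)\le a_m$ invert $\Pi_2$ for $p_m\le p\le\pi$. Where both exist, $a_2<a_1$ because $P_s>0$. The energies of the two branches are
$$e_j(p)=\tfrac\mu2a^2-\tfrac13u^3-b^2u+\tfrac43\,j\,b^3\quad\text{at }a=a_j(p),\qquad j=1,2,\tag{6}$$
and $e_j'=a_j$. We call the second branch the *pair*.

### B. Exact dispersion

**Result 1.** *For all $\lambda,\mu>0$ and $0\le p\le\pi$,*
$$e(p)=\min\{e_1(p),e_2(p)\},\tag{7}$$
*where a branch is omitted if it does not exist. If $p_c\le\pi$, the branches cross at a single point $p_*$, with $p_m<p_*<p_c$. The ground state is the polaron for $p<p_*$ and the pair for $p>p_*$.*

*Proof.* Take any state of momentum $p$ and let $\sigma=\inf|\psi|$. Suppose first that $\sigma>0$. After complex conjugation and $V\to-V$ if needed, the real number $\tilde p=\mu V+P$ satisfies $\tilde p\ge p$. For $0\le a\le\sigma$, completing squares gives
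$$\begin{aligned}H={}&a\tilde p-\tfrac\mu2a^2+\tfrac\mu2(V-a)^2+\int\frac n2\Big(v-\frac{a\eta}{n}\Big)^2dx\\&+\int\Big[\frac{n'^2}{8n}+\frac n2g_a(n)^2\Big]dx-\lambda n(0).\end{aligned}\tag{8}$$

The last integrand is at least $\frac12|n'|g_a(n)$. The density starts and ends at 1. It must go down to $\sigma^2$ and back, and also up to $n(0)$ and back if $n(0)>1$. Using Eq. (4), and $\Omega<-\lambda$ in the case $n(0)\le1$, we obtain
$$H\ge\Phi(a,p)+\int_{\sigma^2}^1g_a\,dn,\qquad \Phi(a,p)=ap-\tfrac\mu2a^2+\Omega(a).\tag{9}$$
If $\sigma=0$, the same bound holds with $a=0$, because $|\psi'|\ge\big||\psi|'\big|$.

If $p\le p_c$ and $\sigma\ge a_1$, the choice $a=a_1$ gives $H\ge\Phi(a_1,p)=e_1$. In all other cases we choose $a=\sigma$ and get
$$H\ge U(\sigma,p)\equiv\Phi(\sigma,p)+\Omega_s(\sigma),\qquad \partial_\sigma U=p-\Pi_2(\sigma).\tag{10}$$
Here $\sigma\in[0,a_1]$ for $p\le p_c$, and $\sigma\in[0,1]$ for $p>p_c$.

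Since $\Pi_2$ is convex and $\Pi_2(0)\ge p$, the minimum of $U$ lies at $a_2$ or at the right end point. At $a_2$ we have $U=e_2$, and at $a_1$ we have $U\ge e_1$. For $p>p_c$, $U$ increases on $[a_2,1]$, so that end point is excluded. This proves the lower bound in Eq. (7). The polaron attains $e_1$, and a polaron with a soliton at distance $d\to\infty$ approaches $e_2$.

Now let $p_c\le\pi$. The difference $e_1-e_2$ has derivative $a_1-a_2>0$. At $p=p_m$ the function $U$ decreases with $\sigma$, so $e_2>U(a_1,p_m)\ge e_1$. At $p=p_c$ we have $e_1=U(1,p_c)$, and strict convexity gives
$$\Delta\equiv e_1(p_c)-e_2(p_c)=\int_{a_2(p_c)}^1\big[p_c-\Pi_2(a)\big]\,da>0 .\tag{11}$$
The two branches therefore cross exactly once. ∎

The pair energy is not attained at any finite separation. Equality in Eq. (9) forces $|\eta'|\le C|\eta|$, so $\eta$ cannot change sign. This explains why no stationary ground state was found in the forbidden interval.

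At $p_*$ the velocity $e'(p)$ jumps from $a_1$ down to $a_2$. The transition is thus of first order, however light the impurity or weak the attraction.

The main parameter set of Ref. [7] is $\tilde G=-0.8$, $M=3m$, $\gamma=0.1$ in its notation, that is, $\lambda\approx0.693$ and $\mu\approx1.095$. Equations (5) and (6) then give
$$p_m\approx1.53,\quad p_*\approx1.55,\quad p_c\approx1.73,\quad a_m\approx0.84,\quad \Delta\approx0.05 .$$

## IV. Dynamics under the drive

### A. Physical mechanism

A simple picture shows how the force holds the pair together. Let the soliton sit a distance $d$ in front of the impurity and carry an extra momentum $q$. The polaron has mass $\Pi_1'$ and the soliton has mass $-4b$. Hence $V-a\simeq-q/\Pi_1'$ and $\dot d\simeq q(1/\Pi_1'-1/4b)$. Together these give $V-a\simeq-\kappa\dot d$, where
$$\kappa=-\frac{4b}{\Pi_2'}>0 .$$
By Eq. (3), the quantity $H-e_2+f\kappa d$ is nearly conserved. The relative coordinate moves like a ball under gravity, with the soliton–impurity repulsion as the floor.

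We now make this precise. Write $z=(\eta,v)$ and $\|z\|^2=\int(\eta^2+\eta'^2+v^2)\,dx$. Let $z_1$ and $z_2$ be the polaron and soliton profiles at velocity $a$. Consider a state without zeros and with $\mu V+P=p$.

- It is *$\delta$-close to the polaron* if $\|z-z_1\|\le\delta$ at $a=a_1(p)$.
- It is *$\delta$-close to the bound pair* if $\|z-z_1-z_2(\cdot-d)\|\le\delta$ at $a=a_2(p)$, for some $d$ with $1/\delta\le d\le\delta/f$.

In both cases $V-a=O(\delta)$. The definitions extend to other momenta by periodicity and by time reversal. The latter maps $(\psi,V,p,t)$ to $(\psi^*,-V,-p,-t)$ and leaves $f$ and $d$ unchanged.

**Result 2.** *Let $I$ be a closed interval inside $(-p_c,p_c)$ for the polaron, or inside $(p_m,\pi)$ for the pair. For every $\delta'>0$ there is a $\delta>0$ with the following property. If $f<\delta$ and a solution is $\delta$-close to the branch at one time with $p\in I$, then it is $\delta'$-close at all earlier and later times with $p\in I$.*

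This statement includes the metastable parts of both branches.

### B. Proof of adiabatic following

We give the proof for the pair. For the polaron, delete $z_2$, $d$, $r$ and $\kappa$ throughout and skip Step 2. The constants $c,C>0$ depend only on $\lambda$, $\mu$ and $I$.

Define
$$\{z,w\}=\int(z_\eta w_v+z_vw_\eta)\,dx,\qquad \mathcal H(z,p)=E(z)+\frac{[p-P(z)]^2}{2\mu},$$
so that $P=\frac12\{z,z\}$ and $\partial_p\mathcal H=V$. The functional $\mathcal H$ is smooth on $H^1\times L^2$ wherever $\inf n>0$. For each fixed $\phi\in H^2\times H^1$, Eq. (1) gives
$$\frac{d}{dt}\{\phi,z\}=D\mathcal H(z,p)\cdot\phi' .\tag{12}$$

From now on $z_2$ is centered at $d$ and $a=a_2(p)$. Put
$$z_0=z_1+z_2,\qquad w=z-z_0,\qquad \varepsilon=\mathcal H(z,p)-e_2(p),\qquad r=d\,e^{-2bd}.$$
We work in the neighborhood where $\|w\|$, $1/d$ and $fd$ are below a small fixed constant. The implicit function theorem fixes $d(t)$ through $\int w\cdot z_2'\,dx=0$.

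Both profiles solve their stationary equations, and their tails decay at the rate $2b$. Therefore $\mathcal H(z_0,p)-e_2$, $V(z_0)-a$ and $\|D\mathcal H(z_0,p)\|$ are all $O(r)$. The $p$-derivative of $D\mathcal H(z_0,p)$ at fixed $d$ is $O(rd)$. Differentiating the condition on $d$ and using Eq. (12) gives
$$|\dot d|\le C(\|w\|+r+f).\tag{13}$$

*Step 1: the energy controls $w$.* Let $Q_j$ be the Hessian of $E-aP$ at $z_j$. The term $-\lambda n(0)$ is linear and does not contribute. For the polaron, $n\ge1$, so
$$Q_1(w)=\int\Big[\frac n4\Big(\frac{w_\eta}{n}\Big)'^{\,2}+\Big(1-\frac{a^2}{n^3}\Big)w_\eta^2+n\Big(w_v-\frac{aw_\eta}{n^2}\Big)^2\Big]dx\ge c\|w\|^2 .$$
For the soliton we use Proposition 1 of Ref. [10]. It states that $Q_2(w)\ge c\|w\|^2$ whenever $\int w\cdot z_2'\,dx=\{z_2,w\}=0$, uniformly for $a$ in compact subsets of $(0,1)$.

Let $w_j=\chi_jw$, where $\chi_1^2+\chi_2^2=1$ and $\chi_1$ falls from 1 to 0 on $[d/3,2d/3]$. Up to $O(\|w\|^2/d)$, the Hessian of $\mathcal H$ at $z_0$ is
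$$Q_1(w_1)+Q_2(w_2)+\mu^{-1}\big(\{z_1,w_1\}+\{z_2,w_2\}\big)^2 .$$
Decompose $w_j=s_j\partial_az_j+w_j^\perp$ with $\{z_j,w_j^\perp\}=0$. Differentiating the stationary equations in $a$ gives $Q_j(\partial_az_j,\cdot)=\{z_j,\cdot\}$. The Hessian thus becomes
$$Q_1(w_1^\perp)+Q_2(w_2^\perp)+P_0's_1^2-4bs_2^2+\mu^{-1}(P_0's_1-4bs_2)^2 .$$

The form in $(s_1,s_2)$ has a positive first entry and the determinant $-4bP_0'\Pi_2'/\mu>0$, so it is positive definite. By parity and the choice of $d$, the vector $w_2^\perp$ is orthogonal to $z_2'$ up to an error $e^{-cd}\|w\|$. Taylor expansion now yields
$$c\|w\|^2-Cr\le\varepsilon\le C(\|w\|^2+r).\tag{14}$$

*Step 2: the energy controls the overlap.* Let the density take its minimum $\sigma^2$ at $x_m$. In our neighborhood $|x_m-d|\le1$, $\sigma$ is near $a$, $\eta(0)\ge c$ and $\eta(x_m)\le-c$. Put
$$\beta=\sqrt{1-\sigma^2},\qquad k=2\sqrt{\beta^2+\eta},\qquad h=\eta'+k|\eta| .$$
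Use Eq. (8) with $a$ replaced by $\sigma$. On $[0,x_m]$ its last integrand equals $h^2/8n-n'g_\sigma/2$. We keep the square there and argue as before elsewhere. Since $\partial_\sigma^2U=-\Pi_2'>0$ near $a$, this gives
$$\varepsilon\ge U(\sigma,p)-e_2+\int_0^{x_m}\frac{h^2}{8n}dx\ge c(\sigma-a)^2+c\|h\|_2^2 ,\tag{15}$$
where $\|h\|_2$ is the $L^2$ norm on $[0,x_m]$.

Let $x_1\le x_2$ be the first and last zeros of $\eta$ in $[0,x_m]$. On $[0,x_1]$ we have $\eta'+k\eta=h$ with $k\le2\beta+|\eta|/\beta$. On $[x_2,x_m]$ we have $\eta'-k\eta=h$ with $k\le2\beta$. Integrating from the zeros and applying the Cauchy–Schwarz inequality gives
$$\eta(0)\le C\|h\|_2\,e^{2\beta x_1+\Lambda},\qquad |\eta(x_m)|\le C\|h\|_2\,e^{2\beta(x_m-x_2)},$$
where $\Lambda=\beta^{-1}\int_0^{x_m}|\eta|\,dx\le C(1+\sqrt d\,\|w\|)$. Multiplying these bounds, we find $1\le C\varepsilon\,e^{2\beta d+\Lambda}$.

If $\varepsilon\le d^{-2}$, then Eqs. (14) and (15) bound both $\Lambda$ and $|\beta-b|d$ by constants. It follows that $\varepsilon\ge ce^{-2bd}$. If $\varepsilon>d^{-2}$, this inequality is immediate. Combining it with Eq. (14), we obtain
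$$\|w\|^2+r\le C\varepsilon\ln(1/\varepsilon).\tag{16}$$

*Step 3: a nearly conserved quantity.* Equation (3) gives $\dot\varepsilon=f(V-a)$. This is linear in $w$ and too large to estimate directly, so we cancel it with a corrector. Let $\chi$ be smooth, equal to 1 on $[-2,2]$ and zero outside $[-3,3]$. Define
$$\phi(x)=\chi(fx)\int_{-\infty}^x\partial_pz_0\,dx',\qquad A=\{\phi,w\}.$$
The functions $\phi$ and $\partial_p\phi$ are bounded and have $L^2$ norms $O(f^{-1/2})$. In particular $|fA|\le C\sqrt f$. Moreover, $\partial_d\phi$ is bounded in $L^2$, and $\|\phi'-\partial_pz_0\|\le C\sqrt f$.

By Eq. (12),
$$\dot A=D\mathcal H\cdot\phi'-f\{\phi,\partial_pz_0\}+\dot d\{\phi,z_2'\}+f\{\partial_p\phi,w\}+\dot d\{\partial_d\phi,w\}.$$
Integration by parts gives $\{\phi,z_2'\}=-\kappa+O(rd+\sqrt f)$, because $\{\partial_pz_2,z_2\}=dP_s/dp=\kappa$. With Eq. (13) we get
$$\dot A=D\mathcal H\cdot\partial_pz_0-\kappa\dot d+O(\|w\|^2+r+\sqrt f).\tag{17}$$

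Next observe that, at fixed $w$ and $d$,
$$V-a+D\mathcal H\cdot\partial_pz_0=\partial_p\big[\mathcal H(z_0+w,p)-e_2(p)\big].$$
Expand the right-hand side in $w$. The constant term is $O(r)$, the linear term is $O(rd\,\|w\|)$, and the remainder is $O(\|w\|^2)$. The whole expression is therefore $O(\|w\|^2+r)$.

Put $y=\varepsilon+f\kappa d$, which is a sum of two positive terms. Equations (16) and (17) give
$$\Big|\frac{d}{dp}(y+fA)\Big|\le C\big[y\ln(1/y)+\sqrt f\,\big].\tag{18}$$

*Step 4: integration.* Let $p_0$ be the momentum at which closeness is assumed, and let $Y=y+\sqrt f$. Equation (18) implies
$$Y(p)\le CY(p_0)+C\Big|\int_{p_0}^pY\ln(1/Y)\,dp'\Big| .$$
Comparison with the equation $Y'=CY\ln(1/Y)$ gives, in both directions of time,
$$Y(p)\le[CY(p_0)]^{\theta},\qquad \theta=e^{-C|I|}.$$
As $\delta\to0$, $Y(p_0)$ tends to zero, and so does $Y$ on all of $I$. By Eq. (16) and the definition of $y$, so do $\|w\|$, $1/d$ and $fd$. The solution therefore never leaves the neighborhood, which completes the proof. ∎

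### C. Weak-force regime for $M\le M_c$

We need one more fact. Let $n_1\ge1$ be the density of the polaron at rest, and write $\psi=\sqrt{n_1}\,\varphi$. This standard substitution [13] and the stationary equation give
$$H-e(0)=\tfrac\mu2V^2+\tfrac12\int\big[n_1|\varphi'|^2+n_1^2(1-|\varphi|^2)^2\big]dx .\tag{19}$$

Suppose that $H-e(0)$ is small at $p=2\pi$. Then $\psi$ has no zeros, and both $\|z-z_1\|$ and $V$ are small. The number $\mu V+P$ is a small multiple of $2\pi$, so it vanishes. The state is therefore close to the polaron.

Equation (19) also gives $|dH/dp|=|V|\le\sqrt{2[H-e(0)]/\mu}$. Hence $\sqrt{H-e(0)}$ is Lipschitz in $p$, uniformly in $f$.

**Result 3.** *Let $p_c\le\pi$.*

*(a) Start from the ground state at $p=0$. As $f\to0$, the velocity tends to $a_1(p)$ for all $p<p_c$, and $H-e(p)\to\Delta>0$ at $p=p_c$. For each $p_0\in(p_m,\pi)$ there is a $\delta>0$ such that, for all small $f$, the state at $p_0$ is not $\delta$-close to the bound pair.*

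*(b) Fix $p_0\in(\pi,2\pi-p_*)$, where the pair is the ground state. There are $c,\delta>0$, independent of $f$, with the following property. Every solution that starts $\delta$-close to the bound pair at $p_0$ satisfies, at the time $t$ when $p=2\pi$,*
$$H-e(0)\ge c,\qquad \frac1t\int_0^t\big[V-e'(p)\big]\,dt'\ge c .\tag{20}$$

The second quantity in Eq. (20) is the drift relative to ground-state motion.

*Proof.* The limits in (a) follow from Result 2 and the Lipschitz bound. Suppose the state at $p_0$ were close to the bound pair. Result 2 would then give $V\approx a_2(p_*)$ at $p_*$. This contradicts $V\to a_1(p_*)$.

For (b), forward evolution along the pair branch gives $V\approx-a_2(p_*)$ at $p=2\pi-p_*$. Suppose $H-e(0)$ were small at $p=2\pi$. By Eq. (19), the state there would be close to the polaron. Backward evolution along the polaron branch would give $V\approx-a_1(p_*)$ at $p=2\pi-p_*$, which is a contradiction.

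This proves the first inequality. By Eq. (3), the integral in Eq. (20) equals the gain in $H-e(p)$ divided by $f$. The initial value of $H-e(p)$ vanishes with $\delta$, and $ft<\pi$. The second inequality follows after decreasing $\delta$ and $c$. ∎

Reference [7] describes a possible zero-force limit in which the hole stays attached to the polaron and no excitations remain. Result 3 excludes this limit. If the hole is attached in front of the impurity, part (a) shows that it comes with excitations whose norm does not vanish with the force.

The two branches also suggest a reading of the simulations in Ref. [7]:

- The sharp drop after the maximal velocity is the fall from the polaron to the pair. For the parameters quoted above, $a_2(p_c)\approx0.61$.
- The superimposed oscillations are bounces of the soliton off the impurity.
- The failure to rejoin the polaron on re-entering the allowed interval reflects the pair branch, which persists up to $2\pi-p_m$.
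- If the velocity turned around at the ends of the branches, its amplitude would be $(1+a_m)/2\approx0.92$. The reported value is $0.925$.

These comparisons are interpretive and play no role in the proofs.

## V. Dynamics for $M>M_c$

For $p_c>\pi$, successive polaron branches overlap. The same argument then covers a complete Bloch period.

**Result 4.** *Let $p_c>\pi$, and start from the ground state at $p=0$. There are $c,f_0>0$ such that*
$$V_d\equiv\frac1t\int_0^tV\,dt'\ge c\qquad\text{for all }0<f<f_0\text{ and }\pi\le ft\le3\pi .\tag{21}$$

*Proof.* Forward evolution gives $V\to a_1(\pi)>0$ at $p=\pi$. Suppose $H-e(0)$ were small at $p=2\pi$. Equation (19) and backward evolution would give $V\approx-a_1(\pi)$ at $p=\pi$, which is impossible.

Thus $H-e(0)\ge c$ at $p=2\pi$. The Lipschitz bound extends this, with a smaller $c$, to a neighborhood of $2\pi$ that does not depend on $f$. On the rest of $[\pi,3\pi]$ we use $H\ge e(p)>e(0)$. Finally, $V_d=[H-e(0)]/ft$ by Eq. (3). ∎

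Equation (21) establishes, for the first period, the plateau anticipated in Refs. [4,7]. It does not depend on the precise value of the period.

Result 1 also corrects the ground state just above $M_c$. Since $\Delta>0$ at $M=M_c$, the pair remains the ground state near $p=\pi$ for somewhat heavier impurities. It disappears from the ground state only when $e_1(\pi)\le e(0)+4/3$.

## VI. Conclusions and discussion

We have obtained the exact mean-field dispersion of the attractive Bose polaron. It has no forbidden momenta. Below the critical mass it switches, through a cusp, from the polaron to a polaron–soliton pair. A weak force carries the system past this cusp and along each branch to its end point.

The resulting dissipation does not vanish with the force. We proved this over the first Bloch period for $M>M_c$, and over the exit from the forbidden interval for $M\le M_c$. The gap $\Delta$ is explicit, whereas the constants in Eqs. (20) and (21) are not.

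We have not proved a lower bound on the long-time drift, or on the drift over a full period for $M\le M_c$. Either would require showing that the excess energy is never returned. For a light impurity, the energy $\Delta$ could in principle be stored in the bouncing motion and recovered at $p=2\pi-p_c$. We regard this as implausible. Creating a soliton changes the local phase drop by a finite amount, and that should radiate sound. Outgoing density waves and solitons are indeed seen in every period in Ref. [7].

If the excess energy of each cycle is lost in this way, $V_d$ saturates at every mass. The offsets fitted in Ref. [7] would then reflect a real plateau, and the non-universal exponents would describe the crossover to it.

Our results concern the mean-field equation and initial states near the ground state. They do not cover a sudden quench of the coupling, or the passage of the pair through the black soliton at $p=\pi$. Quantum tunneling out of the metastable branches is expected to cut off the plateau at extremely small forces [4]. The mechanism of that cutoff, previously associated with heavy impurities, should now apply to attractive impurities of any mass.
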